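# A short proof that the first player wins the transversal game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players alternately claim cells of an $n\times n$ grid, and the first to own $n$ cells in distinct rows and columns wins. Ranđelović proved that the first player wins for every $n\ge4$, and Guan showed that $n+2$ moves suffice. We give a one-page proof of both facts, using only the pigeonhole principle and a single $3\times3$ ending. A separate short argument shows that $n+2$ is best possible for every $n\ge4$.

## 1. Introduction

Players X and O alternately place their stones on empty cells of an $n\times n$ grid, with X moving first. A set of cells is *independent* if no two of them share a row or a column. A *transversal* is an independent set of $n$ cells. The first player whose stones contain a transversal wins. If the grid fills up before this happens, the game is a draw. We count each player's moves separately.

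**Theorem 1** (Ranđelović [3]; the move bound is due to Guan [2]). *X has a winning strategy for $n=1$ and for every $n\ge4$. He can win in at most $n+2$ moves.*

### Previous work

Erickson [1] asked for the outcome of the game. It is a draw for $n=2,3$ (see [3]). I know of two earlier proofs that X wins for $n\ge4$. In both, X builds $n-1$ independent stones and then makes a sequence of threats.

* **Ranđelović [3]** maintains a three-part invariant by repeatedly permuting the board. He then classifies O's stones in the last row and column. There are five terminal cases, two of them just for $n=4$, and the strategy takes up to $n+3$ moves.
* **Guan [2]** chooses move $n-1$ by a numerical tie-break, supported by an existence lemma and a structure lemma. He finds the cells for the ending by counting pairs. He excludes counter-threats using maximum matchings, in three cases, the last of which splits again. He also reports a Lean formalization, and a computation showing that his strategy takes the full $n+2$ moves for $n=4,5,6$.

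### What is new

The main contribution is a simpler proof of Theorem 1. We keep the overall plan and two ideas from [3]: leaving an O in the column that X has not used, and the final sequence of threats (Case 2 in [3], plan (i) in [2]).

The simplification comes from a different invariant. Both earlier strategies keep empty the *block* where X's unused rows meet his unused columns. We keep his unused *rows* entirely empty, which is just as easy, and we reserve one column at the start. The last row is then empty, and by pigeonhole a second row contains no O. These two rows supply five of the six cells needed for the ending.

As a result, there is one ending for all $n\ge4$, with no counting of pairs and no matching theory. Counter-threats need no case analysis, because O still misses two columns before each of her moves. The only exceptional position is the one in which all of O's stones lie in a single column, and it takes three sentences.

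We also prove a matching lower bound, which to my knowledge is new. It is not needed for Theorem 1.

**Theorem 2.** *For every $n\ge4$, O can prevent X from winning in his first $n+1$ moves. Hence the fastest forced win takes exactly $n+2$ moves.*

Both proofs are self-contained. We write $(i,j)$ for the cell in row $i$ and column $j$. A row or column is *X-free* if it contains no stone of X, *O-free* if it contains no stone of O, and *empty* if it is both. A player *threatens* an empty cell if taking it would win.

## 2. Proof of Theorem 1

The case $n=1$ is trivial, so let $n\ge4$.

### Moves $1,\dots,n-2$

X starts anywhere. O's first stone cannot share both its row and its column with X's stone. So, transposing the board if necessary, we may assume that it lies in an X-free column. Call this column $C$. X ensures that after each of his first $n-2$ moves,

$$\text{his stones are independent and avoid } C,\text{ and every X-free row is empty.}\tag{$*$}$$

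This holds after his first move. Before his $k$-th move, where $2\le k\le n-2$, the only stone that can lie in an X-free row is O's latest. X selects the row of that stone if it is X-free, and any X-free row otherwise. There are $n-k+1\ge3$ X-free columns, so the selected row has an empty cell in an X-free column other than $C$. X takes such a cell, which restores $(*)$.

### Move $n-1$

Now O has $n-2$ stones. There are two X-free columns, $C$ and $D$. There are two X-free rows, $r$ and $r'$, which by $(*)$ we can name so that $r'$ is empty and $r$ contains at most one stone.

X will take one of the four cells where these rows and columns cross. We then number the rows and columns so that his stones are $(1,1),\dots,(n-1,n-1)$. We claim that he can choose the cell so that both of the following hold.

**(A)** Two of the columns $1,\dots,n-1$ are O-free.

**(B)** For some distinct $b,c<n$, the six cells marked $\bullet$ below are empty. (The cell $(c,b)$ does not matter.)

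$$
\begin{array}{c|ccc}
 & b & c & n\\ \hline
b & \mathrm X & \bullet & \bullet\\
c & & \mathrm X & \bullet\\
n & \bullet & \bullet & \bullet
\end{array}
$$

*If all of O's stones lie in $C$*, X takes $(r',C)$. Then column $n$ is $D$, and it is O-free, as are $n-2\ge2$ of the other columns. Taking $b$ and $c$ to be two of those columns gives (A) and (B).

*Otherwise*, X takes $(r,D)$ if it is empty, and $(r,C)$ if it is not. Row $n$ is then the empty row $r'$. Column $n$ contains some but not all of O's stones: either it is $C$, or it is $D$ and contains her stone $(r,D)$ but not her first stone. So O has at most $n-3$ stones outside column $n$, which gives (A), and at most $n-3$ stones inside it.

Since O has only $n-2$ stones, some row $b<n$ is O-free. Among the $n-2$ cells $(c,n)$ with $c\ne b,n$, at least one is empty; fix such a $c$. The other five marked cells lie in the O-free rows $b$ and $n$, which gives (B).

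### The ending

X owns $(i,i)$ for every $i\ne b,c,n$, so he needs only a transversal of the $3\times3$ board in (B). He plays as follows for as long as O blocks.

| Move | X takes | X threatens | Together with | O blocks |
|---|---|---|---|---|
| $n-1$ | as above | $(n,n)$ | $(b,b),(c,c)$ | $(n,n)$ |
| $n$ | $(n,b)$ | $(b,n)$ | $(n,b),(c,c)$ | $(b,n)$ |
| $n+1$ | $(c,n)$ | $(n,c)$ | $(b,b),(c,n)$ | at most one of the two |
| | | and $(b,c)$ | $(n,b),(c,n)$ | |

O's first two blocks lie in column $n$. So by (A), two columns are O-free before each of her three turns in the table, and she cannot win on any of these turns, wherever she plays. If she omits one of the first two blocks, X wins at once. Otherwise he wins on move $n+2$ by taking $(n,c)$ or $(b,c)$. $\blacksquare$

## 3. Proof of Theorem 2

For her first $n-2$ moves, O uses the same row rule, with no reserved column. She selects the row of X's latest stone if it is O-free, and any O-free row otherwise. In that row she takes an empty cell in an O-free column. As in Section 2, this is always possible, and after each of these moves her stones are independent and every O-free row is empty.

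Consider the position after X's move $n-1$. Name the two O-free rows $r,r'$ so that $r'$ is empty and $r$ contains at most one stone. Name the two O-free columns $C,D$ so that $(r,C)$ is empty. The cell $(r',D)$ is empty too, and by taking either of these two cells O threatens the other.

**Suppose X's $n-1$ stones are not independent.** Then he cannot win on move $n$. So O can force him to spend that move on whichever of $(r,C)$ and $(r',D)$ she chooses, since otherwise she wins first. Also, there are at least two X-free columns or at least two X-free rows.

* If there are two X-free columns, she forces him to take $(r,C)$. Row $r'$ and some column remain X-free.
* If there are two X-free rows, she fixes an X-free column $E$, which exists because X has only $n-1$ stones. She forces him to take one of the two cells that is not in $E$. Column $E$ and some row remain X-free.

In both cases X can win on move $n+1$ only at the cell where this row and column cross. O takes that cell on her $n$-th move, unless she already owns it.

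**Suppose X's $n-1$ stones are independent.** Number the rows and columns so that they are $(1,1),\dots,(n-1,n-1)$. Row $n$ is the empty row $r'$, and O takes $(n,n)$.

To win by move $n+1$, X must cover row $n$ and column $n$. His next two stones must therefore be $(i,n)$ and $(n,j)$, in some order, with $i,j<n$. The rest of his transversal must consist of $n-2$ of his diagonal stones, and it cannot include $(i,i)$ or $(j,j)$. Hence $i=j$. The pairs $\{(i,n),(n,i)\}$ are disjoint, so X's $n$-th stone lies in at most one of them. If it lies in one, O takes the other cell of that pair, unless she already owns it. $\blacksquare$
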